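\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb, amsthm, enumitem, mathtools}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\U}{\mathcal{U}}
\newcommand{\pv}{\mathbf{v}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{A Short Proof of the Polynomial Characterizations of Distance-Biregular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lato used the theory of pseudo-distance-regular vertices to characterize distance-biregular graphs by their last distance matrix, and to obtain a spectral excess theorem for them. We prove both results from the spectral decomposition and the Perron--Frobenius theorem alone. The first comes from expanding one matrix in a suitable basis, and the second follows from the first by comparing two sums of squares.
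\end{abstract}

\section{Introduction}

Distance-regular graphs are the connected graphs in which the $i$-th distance matrix $A_i$ is a polynomial of degree $i$ in the adjacency matrix $A$, for every $i$ up to the diameter $d$. We refer to Brouwer, Cohen, and Neumaier~\cite{bcn} and to Van Dam, Koolen, and Tanaka~\cite{survey} for their theory. Work of Fiol, Garriga, and Yebra~\cite{fgy} shows that, for a graph with $d+1$ distinct eigenvalues, only $A_d$ needs to be checked. For regular graphs, the spectral excess theorem of Fiol and Garriga~\cite{fg} reduces the check further, to counting the vertices at distance $d$ from each vertex.

Distance-biregular graphs, studied by Godsil and Shawe-Taylor~\cite{gst} and by Delorme~\cite{delorme}, are a bipartite counterpart in which each of the colour classes $B$ and $C$ has its own polynomials. Lato~\cite{lato} carried both characterizations over to this setting. Theorem~4.2 of that paper says that a connected bipartite graph of diameter $d$ is distance-biregular exactly when it has $d+1$ distinct eigenvalues and, on the columns of each colour class, $A_d$ agrees with a polynomial of degree $d$ in $A$. Theorem~6.4 is the corresponding spectral excess theorem for semiregular graphs. An earlier spectral excess theorem for these graphs, with three cases, is due to Fiol~\cite{fiolBi}.

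The proofs in~\cite{lato} and~\cite{fiolBi} show that every vertex is pseudo-distance-regular, and then invoke the theorem that a graph with this property is distance-regular or distance-biregular~\cite{fgy,fiolPseudo}. For the first characterization, this requires an analysis of spectral idempotents to show that eccentricity is constant on each class, followed by a backward induction along a sequence of local orthogonal polynomials. The spectral excess theorems also need a local extremal problem and its case of equality. For regular graphs, Van Dam~\cite{vd} and Fiol, Gago, and Garriga~\cite{fgg} found short proofs that avoid the local theory and work with the orthogonal polynomials of the whole spectrum.

In this paper we prove Lato's two theorems, as Theorems~\ref{diametral} and~\ref{excess}, without these tools. Multiplying the identity repeatedly by $A$ gives matrices that spread outward from distance zero, while multiplying $A_d$ repeatedly by $A$ gives matrices that spread inward from distance $d$. If we stop the two lists just before they meet, then by counting dimensions we have a basis. Expanding the idempotent of the largest eigenvalue in this basis produces all the distance matrices, and also shows that the Perron eigenvector is constant on each class. We never need to compare the eccentricities or the local spectra of individual vertices.

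Several ingredients are borrowed. The use of this idempotent as a polynomial in $A$ goes back to Hoffman~\cite{hoffman}, and weighting by the Perron eigenvector comes from~\cite{fgy} and from Lee and Weng~\cite{lw}. That the weighted matrix for distance zero detects regularity is noted in~\cite{fiolNonreg}. Reaching the other distance matrices from $A_d$ is the idea behind conjugate polynomials~\cite{cffg,fgg}. Our passage from the excess to $A_d$ adapts the projection argument of~\cite{fgg} to a colour class. What we believe to be new is the basis argument of Section~\ref{splitting} and its use in place of pseudo-distance-regularity.

One hypothesis needs comment. In the spectral excess theorem, the polynomials must be orthogonal to those of smaller degree. This condition is missing from the statement in the October 2022 version of~\cite{lato}, but it is used in the proof there, and it is included when the theorem is restated in~\cite[Theorem~4.6]{film}. We include it as well, and we end with a graph on sixteen vertices showing that the statement is false without it.

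\section{Preliminaries}

Throughout, $G$ is a connected graph with vertex set $V$, distance function $\partial$, diameter $d\ge1$, and adjacency matrix $A$. In a matrix indexed by $V$, we say that the position $(w,u)$ lies on \textit{level} $\partial(u,w)$. The matrix $A_i$ is one on level $i$ and zero elsewhere, so $A_i=0$ unless $0\le i\le d$.

Multiplying a matrix by $A$, on either side, moves its support by at most one level. In particular, $f(A)$ vanishes above level $\deg f$. Since $A^i$ is positive on level $i$, the matrices $I,A,\ldots,A^d$ are linearly independent, and so $G$ has at least $d+1$ distinct eigenvalues. If it has exactly $d+1$, then every polynomial in $A$ can be written with degree at most $d$.

Let $\lambda$ be the largest eigenvalue. By the Perron--Frobenius theorem, it is simple and has a unit eigenvector $\pv=(v_u)_{u\in V}$ with positive entries. Its spectral idempotent
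\[ E=\pv\pv^T \]
is a polynomial in $A$, by the spectral decomposition.

For a nonempty set $S\subseteq V$, let $e(S)$ be the largest eccentricity of a vertex in $S$. Let $P_S$ be the diagonal matrix with ones at the vertices of $S$ and zeros elsewhere, and define the vector space
\[ \U_S=\{f(A)P_S : f\in\mathbb{R}[x]\}. \]
This space is closed under left multiplication by $A$. Its members vanish outside the columns indexed by $S$, and hence above level $e(S)$.

We call $S$ \textit{locally distance-regular} if there are numbers $c_i,a_i,b_i$ such that, whenever $u\in S$ and $\partial(u,w)=i$, the vertex $w$ has $c_i$, $a_i$, and $b_i$ neighbours at distance $i-1$, $i$, and $i+1$ from $u$, respectively. The graph is \textit{distance-regular} if $V$ is locally distance-regular. A bipartite graph $G=(B,C)$ is \textit{distance-biregular} if both $B$ and $C$ are. The following translation into matrices is standard.

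\begin{lem}\label{standard}
Let $S$ be a nonempty set of vertices and let $e=e(S)$. Then $S$ is locally distance-regular if and only if the span of $A_0P_S,\ldots,A_eP_S$ is closed under left multiplication by $A$. In that case, for $0\le i\le e+1$ there is a polynomial $p_i^S$ of degree $i$ with $p_i^S(A)P_S=A_iP_S$.
\end{lem}

\begin{proof}
For $u\in S$, the $(w,u)$-entry of $AA_iP_S$ counts the neighbours of $w$ at distance $i$ from $u$. This matrix lies in the span exactly when the count depends only on $\partial(u,w)$, which proves the first claim. For $0\le i\le e$ we then have
\[ AA_iP_S=b_{i-1}A_{i-1}P_S+a_iA_iP_S+c_{i+1}A_{i+1}P_S. \]
Here $c_1,\ldots,c_e$ are positive, and we may take $c_{e+1}=1$ because $A_{e+1}P_S=0$. Solving for the last term gives the polynomials in turn.
\end{proof}

\section{Splitting the Perron Idempotent}\label{splitting}

Given $S$, let $W_i$ be the matrix that agrees with $EP_S$ on level $i$ and is zero elsewhere. Thus its $(w,u)$-entry is $v_wv_u$ if $u\in S$ and $\partial(u,w)=i$, and zero otherwise. The sum of these matrices is $EP_S$, which lies in $\U_S$. The next lemma gives a condition under which each of them does.

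For a single vertex, the statement is essentially Theorem~6.3 of Fiol, Garriga, and Yebra~\cite{fgy}, and Lato~\cite[Corollary~3.2]{lato} gave a version for sets of vertices with equal eccentricities. We do not assume equal eccentricities.

\begin{lem}\label{split}
Let $S$ be a nonempty set of vertices and let $e=e(S)$. Suppose that $\dim\U_S\le e+1$, and that $\U_S$ contains a nonzero matrix $X$ that has nonnegative entries and is supported on level $e$. Then $\pv$ is constant on $S$, and $W_0,\ldots,W_e$ is a basis of $\U_S$.
\end{lem}

\begin{proof}
Choose a position $(w,u)$ where $X$ is positive, so that $u\in S$, and a shortest path $u=u_0,u_1,\ldots,u_e=w$. For $0\le j\le e$, this path shows that $A^jP_S$ is positive at $(u_j,u)$ and that $A^jX$ is positive at $(u_{e-j},u)$. Hence the highest level on which $A^jP_S$ is nonzero is $j$, and the lowest level on which $A^jX$ is nonzero is $e-j$.

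Fix $i$ with $0\le i\le e$, and consider the two lists
\[ P_S,\ AP_S,\ \ldots,\ A^iP_S \qquad\text{and}\qquad X,\ AX,\ \ldots,\ A^{e-i-1}X, \]
the second being empty if $i=e$. The first list is linearly independent because its highest levels are distinct, and the second because its lowest levels are distinct. The first is supported on levels at most $i$, and the second on levels greater than $i$. Together they are therefore $e+1$ independent members of $\U_S$, and so they form a basis.

Expand $EP_S$ in this basis and keep only the levels up to $i$. This deletes the terms from the second list and leaves the others unchanged, so
\[ W_0+\cdots+W_i\in\operatorname{span}\{P_S,AP_S,\ldots,A^iP_S\}. \]
For $i=0$, this says that $v_u^2$ is the same for all $u\in S$. Taking differences shows that $W_0,\ldots,W_e$ lie in $\U_S$. They are nonzero and have disjoint supports, so they form a basis.
\end{proof}

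\section{Diametral Polynomials}

The distance-regular case is not needed later, but it shows how the lemma is used. It is due to Fiol, Garriga, and Yebra~\cite{fgy}, and we state it in the form given in~\cite[Theorem~4.1]{lato}.

\begin{thm}\label{diametralRegular}
A connected graph of diameter $d$ is distance-regular if and only if it has $d+1$ distinct eigenvalues and $A_d=p(A)$ for some polynomial $p$ of degree $d$.
\end{thm}

\begin{proof}
If the graph is distance-regular, then Lemma~\ref{standard} gives $p_d^V(A)=A_d$ and $p_{d+1}^V(A)=0$, so both conditions hold. Conversely, apply Lemma~\ref{split} with $S=V$ and $X=A_d$. Since $\pv$ is constant, $W_i$ is a multiple of $A_i$. So $A_0,\ldots,A_d$ span $\U_V$, and Lemma~\ref{standard} applies.
\end{proof}

Now let $G=(B,C)$ be bipartite. If $S$ is one colour class and $T$ is the other, then $P_TA=AP_S$. Also $e(S)$ is $d$ or $d-1$, since the eccentricities of adjacent vertices differ by at most one. Condition~(b) below is the description of distance-biregularity used in~\cite{lato}, so the theorem covers both definitions. Semiregularity is not assumed.

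\begin{thm}[Lato~\cite{lato}]\label{diametral}
For a connected bipartite graph $G=(B,C)$ of diameter $d$, the following are equivalent.
\begin{enumerate}
\item $G$ is distance-biregular.
\item $G$ has $d+1$ distinct eigenvalues, and for $S=B,C$ and $0\le i\le d$ there is a polynomial $p_i^S$ of degree $i$ with $p_i^S(A)P_S=A_iP_S$.
\item $G$ has $d+1$ distinct eigenvalues, and for $S=B,C$ there is a polynomial $p^S$ of degree $d$ with $p^S(A)P_S=A_dP_S$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (a). Since $d\le e(S)+1$, Lemma~\ref{standard} supplies the polynomials in (b). An eigenvector that vanishes on a colour class has eigenvalue zero, so we can choose a class $S$ such that every eigenvalue $\theta$ has an eigenvector $\mathbf{z}$ with $\mathbf{z}^TP_S\ne0$. With $e=e(S)$, we have
\[ 0=\mathbf{z}^TA_{e+1}P_S=\mathbf{z}^Tp^S_{e+1}(A)P_S=p^S_{e+1}(\theta)\,\mathbf{z}^TP_S. \]
Thus there are at most $e+1\le d+1$ distinct eigenvalues, and (b) holds. Clearly (b) implies (c).

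Assume (c). Let $S$ be either class and let $T$ be the other. We check the hypotheses of Lemma~\ref{split}. If $e(S)=d$, then $\dim\U_S\le d+1$ by the number of eigenvalues, and we take $X=A_dP_S$. If $e(S)=d-1$, then $p^S(A)P_S=A_dP_S=0$, so division by $p^S$ shows that $\dim\U_S\le d$. In this case we take
\[ X=A_dA=A_dP_TA=p^T(A)P_TA=p^T(A)AP_S\in\U_S, \]
where $p^T$ is the polynomial of the class $T$. The matrix $A_dA$ is nonnegative and nonzero, and it vanishes below level $d-1$. As a member of $\U_S$, it also vanishes above that level.

Lemma~\ref{split} therefore applies to both classes, and so $\pv$ is constant on $B$ and constant on $C$. For $u\in S$, the class of a vertex $w$ is determined by $\partial(u,w)$, so each $W_i$ is a positive multiple of $A_iP_S$. Hence the matrices $A_iP_S$ span $\U_S$, which is closed under left multiplication by $A$. Lemma~\ref{standard} now gives (a).
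\end{proof}

\section{Spectral Excess}

The \textit{excess} $k_d(u)$ of a vertex $u$ is the number of vertices at distance $d$ from it. We write $\overline{k}_d(S)$ for the average excess of the vertices in $S$. As in~\cite{fiolBi,lato}, we define a positive semidefinite form on polynomials by
\begin{equation}\label{form}
\ip{f}{g}_S=\frac1{|S|}\sum_{u\in S}\bigl(f(A)g(A)\bigr)_{u,u}
=\frac1{|S|}\sum_{u\in S}\sum_{w\in V}f(A)_{w,u}\,g(A)_{w,u},
\end{equation}
and set $\norm{f}_S^2=\ip{f}{f}_S$. A polynomial is \textit{$S$-orthogonal} if it is orthogonal under this form to every polynomial of smaller degree. Equivalently, it is the last term of a sequence of orthogonal polynomials of degrees $0,1,2,\ldots$.

The next lemma is a version of the argument of Fiol, Gago, and Garriga~\cite{fgg} for the columns indexed by $S$.

\begin{lem}\label{squares}
Suppose that $G$ has $d+1$ distinct eigenvalues, that $\pv$ is constant on $S$, and that $v_w=v_u$ whenever $\partial(u,w)=d$. For a polynomial $p$ of degree $d$, the following are equivalent.
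\begin{enumerate}
\item $p(A)P_S=A_dP_S$.
\item $p$ is $S$-orthogonal and $\norm{p}_S^2=p(\lambda)=k_d(u)$ for every $u\in S$.
\item $p$ is $S$-orthogonal and $\norm{p}_S^2=p(\lambda)=\overline{k}_d(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (a). If $\deg f<d$, then $f(A)$ vanishes on level $d$. So~\eqref{form} shows that $p$ is $S$-orthogonal, and also that $\norm{p}_S^2=\overline{k}_d(S)$. Multiplying (a) on the left by $\pv^T$ gives $p(\lambda)v_u=k_d(u)v_u$ for each $u\in S$. This proves (b), and (b) implies (c) by averaging.

Assume (c), and let $t=\overline{k}_d(S)$. If $t=0$, then both sides of (a) are zero, so suppose that $t>0$. Let $\alpha$ be the value of $\pv$ on $S$, and write $\alpha^{-2}E=h(A)$ with $\deg h\le d$. Then $h=cp+r$ for a scalar $c$ and a polynomial $r$ of degree less than $d$. Since $Ep(A)=p(\lambda)E$, we have
\[ t=p(\lambda)=\ip{h}{p}_S=c\norm{p}_S^2=ct. \]
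Thus $c=1$, and $p(A)$ agrees with $h(A)$ on level $d$. It follows that $p(A)P_S$ has a one in each of the $|S|t$ positions where $A_dP_S$ does. The squares of all its entries sum to $|S|\,\norm{p}_S^2=|S|t$, so its remaining entries are zero.
\end{proof}

For a regular graph we may take $S=V$, and then Lemma~\ref{squares} and Theorem~\ref{diametralRegular} give the spectral excess theorem of Fiol and Garriga~\cite{fg}. The semiregular case is almost as direct. As in Fiol's version~\cite{fiolBi}, it is enough to know average excesses.

\begin{thm}[Lato~\cite{lato}]\label{excess}
Let $G=(B,C)$ be a connected semiregular bipartite graph of diameter $d$. Then $G$ is distance-biregular if and only if it has $d+1$ distinct eigenvalues and, for $S=B,C$, there is an $S$-orthogonal polynomial $p^S$ of degree $d$ with
\[ \norm{p^S}_S^2=p^S(\lambda)=k_d(u)\qquad\text{for every } u\in S. \]
The same is true with $\overline{k}_d(S)$ in place of $k_d(u)$.
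\end{thm}

\begin{proof}
By Theorem~\ref{diametral}, we may assume in both directions that there are $d+1$ distinct eigenvalues. Let the valencies on $B$ and $C$ be $k$ and $\ell$. The vector with entries $\sqrt{k}$ on $B$ and $\sqrt{\ell}$ on $C$ is a positive eigenvector, so $\pv$ is constant on each class.

If $d$ is even, then vertices at distance $d$ lie in the same class. If $d$ is odd, then the distinct eigenvalues are even in number and symmetric about zero, so $A$ is invertible. This forces $|B|=|C|$, whence $k=\ell$ and $\pv$ is constant. In either case Lemma~\ref{squares} applies to $B$ and to $C$. It shows that both forms of the stated condition are equivalent to condition~(c) of Theorem~\ref{diametral}.
\end{proof}

It remains to show that orthogonality cannot be dropped.

\begin{ex}
Let $G$ have vertex set $\mathbb{Z}_8\times\{0,1\}$, with $(i,a)$ adjacent to $(j,b)$ when $i-j=\pm1$. This graph is bipartite and vertex-transitive, it has diameter four, and every vertex has excess two. Its adjacency matrix is the Kronecker product of that of the $8$-cycle with the $2\times2$ all-ones matrix, so its spectrum is
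\[ \bigl\{4^{(1)},\ (2\sqrt2)^{(2)},\ 0^{(10)},\ (-2\sqrt2)^{(2)},\ (-4)^{(1)}\bigr\}, \]
with five distinct eigenvalues. Let $p$ be the polynomial of degree at most four with
\[ p(\pm4)=2,\qquad p(\pm2\sqrt2)=\sqrt6,\qquad p(0)=0. \]
It is even and differs from $x^2/8$, so its degree is four. By vertex-transitivity $p(A)^2$ has constant diagonal, and therefore
\[ \norm{p}_B^2=\norm{p}_C^2=\frac{1}{16}\operatorname{tr}\bigl(p(A)^2\bigr)=\frac{2\cdot4+4\cdot6}{16}=2=p(4). \]
Thus $p^B=p^C=p$ meets every condition of Theorem~\ref{excess} except orthogonality. However, $(0,1)$ and $(2,0)$ are both at distance two from $(0,0)$, and they share four and two neighbours with it, respectively. So $G$ is not distance-biregular.
\end{ex}

\end{document}
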